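\documentclass[12pt]{amsart}

\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gh}{\widehat{\mathfrak{g}}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\zz}{\mathbf{0}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\qbin}[3]{\begin{bmatrix}#1\\#2\end{bmatrix}_{#3}}

\begin{document}

\title[Fermionic sums and Weyl groups]{Fermionic sums and Weyl groups -- all affine types and the level-restricted case}
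\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hatayama \emph{et al.} conjectured that their two $q$-graded fermionic sums $M$ and $N$ agree, and that $N$ is skew under the Weyl group. We prove both statements for all affine types, including $A_{2r}^{(2)}$, and for all symmetrizable generalized Cartan matrices. We then show, for every affine type, that the level-restricted fermionic sum is an alternating sum of unrestricted ones over the affine Weyl group. As an application, we prove the level-restricted $X=M$ conjecture for arbitrary tensor products of Kirillov-Reshetikhin crystals in all nonexceptional types.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fermionic formulas for the multiplicities in a tensor product of Kirillov-Reshetikhin (KR-) modules go back to \cite{KR87}. Hatayama \emph{et al.} gave $q$-graded versions for the untwisted affine types in \cite{HKOTY99}, and for all affine types in \cite{HKOTT02}. There are two of them: a sum $M$, in which the vacancy numbers must be nonnegative, and a sum $N$, in which they are unconstrained. Each has a version restricted to a level $k$. According to \cite[Conjecture 4.3]{HKOTT02}, we should have $M=N$ at dominant weights, and $N$ should be skew under the shifted action of the Weyl group. According to \cite[Conjecture 3.10]{HKOTT02}, $M$ should equal a one-dimensional sum $X$ over a tensor product of KR-crystals, both with and without the level restriction.

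For untwisted types, Di Francesco and Kedem proved $M=N$ at $q=1$ \cite{DFK08}. Using quantum $Q$-systems, they then proved the graded identity in the simply-laced case \cite{DFK14}. Lin extended their method to the non-simply laced untwisted types \cite[Theorem 1.2]{Lin21}, and later to the twisted types other than $A_{2r}^{(2)}$ \cite[Theorem 1.1]{Lin25}. Skew symmetry at $q=1$ is discussed in \cite[Section 4.3]{HKOTT02}. For general $q$, Mozgovoy \cite{Moz06} deduced it from the geometry of quiver varieties, for tensor products of fundamental modules in types $ADE$.

Without level restriction, $X=M$ was proved in type $A$ by Kirillov \emph{et al.} \cite{KSS02}, in type $D$ by Naoi \cite{Naoi12}, and in all nonexceptional types by Okado \emph{et al.} \cite{OSS18}. Less is known with level restriction. Schilling and Shimozono settled type $A$ \cite{SS01}, and tensor products of single columns in type $C_r^{(1)}$ are treated in \cite{OSS01}. To our knowledge, the general statement has remained open outside type $A$.

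In this paper we prove \cite[Conjecture 4.3]{HKOTT02} by a reduction to rank one, which needs neither cluster algebras nor the classification of root systems. We then use the resulting symmetry to express the level-restricted sums through the unrestricted ones.

\subsection{Main results}

Let $I_r=\{1,\ldots,r\}$. A \emph{datum} consists of an integer matrix $C=(C_{ab})_{a,b\in I_r}$, with $C_{aa}\in\{1,2\}$ and $C_{ab}\leq0$ for $a\neq b$, and of positive integers $t_a,d_a$, such that
\begin{equation}\label{eq:datum}
\frac{d_aC_{ab}}{t_a}=\frac{d_bC_{ba}}{t_b},\qquad t_a\mid t_bC_{ab},\qquad 2\mid d_aC_{aa}.
\end{equation}
Every symmetrizable generalized Cartan matrix has a datum with all $d_a=1$, and one with all $t_a=1$. Let $\gh$ be an affine Lie algebra, labeled as in \cite{Kac90}, and let $\g$ be the simple Lie algebra obtained by deleting the node $0$. The sums of \cite{HKOTT02} come from the following data, which we call \emph{affine}.
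\begin{center}\renewcommand{\arraystretch}{1.3}\small
\begin{tabular}{|c|c|c|c|}
\hline
$\gh$ & $C$ & $t_a$ & $d_a$\\ \hline
untwisted & Cartan matrix of $\g$ & $|\alpha_{\rm long}|^2/|\alpha_a|^2$ & $1$\\ \hline
twisted, not $A_{2r}^{(2)}$ & Cartan matrix of $\g$ & $1$ & $|\alpha_a|^2/|\alpha_{\rm short}|^2$\\ \hline
$A_{2r}^{(2)}$ & that of $A_r$, but with $C_{rr}=1$ & $1$ & $2$\\ \hline
\end{tabular}
\end{center}

Fix a lattice $P$ with elements $\omega_a$, linearly independent elements $\alpha_a$, and linear forms $h_a\colon P\to\Z$, such that $h_a(\omega_b)=\delta_{ab}$ and $h_a(\alpha_b)=C_{ab}$. If $\det C\neq0$, we take $P=\bigoplus_a\Z\omega_a$. Let $P^+$ be the set on which all $h_a$ are nonnegative, and let $\rho=\sum_a\omega_a$. The Weyl group $W$ is generated by the reflections
\[
s_a\lambda=\lambda-\frac{2}{C_{aa}}h_a(\lambda)\alpha_a.
\]
We write $\epsilon(w)=\det w$ and $w\cdot\lambda=w(\lambda+\rho)-\rho$. For an affine datum, $P$ and $W$ are the weight lattice and the Weyl group of $\g$, and the simple roots of $\g$ are the $2\alpha_a/C_{aa}$.

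For $k\in\N\cup\{\infty\}$, let $J_k=\{(a,i)\in I_r\times\N\mid i\leq t_ak\}$, and let $\cN_k$ be the set of finitely supported vectors of nonnegative integers indexed by $J_k$. We put $q_a=q^{d_a}$ and
\begin{gather*}
A_{ai,bj}=\frac{d_aC_{ab}}{t_a}\min(t_aj,t_bi),\qquad L_{a,i}(\nn)=\sum_j\min(i,j)n_{a,j},\\
\alpha(\mm)=\sum_{a,i}i\,m_{a,i}\alpha_a,\qquad\omega(\nn)=\sum_{a,i}i\,n_{a,i}\omega_a.
\end{gather*}
It will be important to work with two tensor products at once, given by $\nn,\nn'\in\cN_k$. Both enter the vacancy numbers, but only the first enters the quadratic form:
\begin{align}
p_{a,i}&=L_{a,i}(\nn+\nn')-\frac{1}{d_a}\sum_{b,j}A_{ai,bj}m_{b,j},\label{eq:p}\\
Q(\mm,\nn)&=\frac12\sum_{a,i,b,j}A_{ai,bj}m_{a,i}m_{b,j}-\sum_{a,i}d_aL_{a,i}(\nn)m_{a,i}.\label{eq:Q}
\end{align}
These are integers by \eqref{eq:datum}. For $\lambda\in P$, we define
\begin{equation}\label{eq:N}
N^{(k)}_{\lambda,\nn|\nn'}(q)=\sum_{\substack{\mm\in\cN_k\\\alpha(\mm)=\omega(\nn+\nn')-\lambda}}q^{Q(\mm,\nn)}\prod_{(a,i)\in J_k}\qbin{m_{a,i}+p_{a,i}}{m_{a,i}}{q_a},
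\qquad\qbin{m+p}{m}{q}=\frac{(q^{p+1};q)_m}{(q;q)_m}.
\end{equation}
We call $\mm$ \emph{admissible} if all $p_{a,i}\geq0$, and we let $M^{(k)}_{\lambda,\nn|\nn'}(q)$ be the same sum over the admissible $\mm$. We omit $k$ if $k=\infty$, and we omit $\nn'$ if $\nn'=\zz$.

For affine data, $M_{\lambda,\nn}$, $N_{\lambda,\nn}$ and $M^{(k)}_{0,\nn}$ are the sums $M_\infty(W,\lambda,q)$, $\tilde M_\infty(W,\lambda,q)$ and $M_k(W,0,q)$ of \cite{HKOTT02}, where $n_{a,i}$ counts the KR-modules of type $(a,i)$. The papers \cite{Lin21,Lin25} write the argument of these sums as $q^{-1}$.

\begin{theorem}\label{thm:MN}
The following hold for every datum.
\begin{enumerate}
\item For all $k\in\N\cup\{\infty\}$, $\nn,\nn'\in\cN_k$ and $\lambda\in P^+$, we have $M^{(k)}_{\lambda,\nn|\nn'}=N^{(k)}_{\lambda,\nn|\nn'}$.
\item For all $\nn,\nn'\in\cN_\infty$, $\lambda\in P$ and $w\in W$, we have $N_{w\cdot\lambda,\nn|\nn'}=\epsilon(w)N_{\lambda,\nn|\nn'}$.
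\end{enumerate}
In particular, \cite[Conjecture 4.3]{HKOTT02} holds in all affine types.
\end{theorem}

For the next result, let the datum be affine. We give $P$ the invariant form $(\alpha_a,\alpha_b)=d_aC_{ab}/t_a$, and we let $\Gamma=\bigoplus_a\Z t_a\alpha_a$. Let $-\vartheta$ be the classical part of the simple root $\alpha_0$ of $\gh$, and let $h^\vee$ be the dual Coxeter number. For $k\in\N$, we set
\[
\ell=k+h^\vee,\qquad W_\ell=W\ltimes\ell\Gamma,\qquad P_k^+=\{\lambda\in P^+\mid(\lambda,\vartheta)\leq k\},
\]
and we extend $\epsilon$ to $W_\ell$ so that it is trivial on translations. For $\lambda\in P_k^+$, define
\begin{equation}\label{eq:K}
K^{(k)}_{\lambda,\nn}(q)=\sum_{w\in W_\ell,\ w\cdot\lambda\in P^+}\epsilon(w)\,q^{-(|w(\lambda+\rho)|^2-|\lambda+\rho|^2)/2\ell}\,M_{w\cdot\lambda,\nn}(q).
\end{equation}
In the untwisted case, this is a $q$-analogue of the Kac-Walton formula for multiplicities in the Verlinde algebra. We write $\lambda^*=-w_0\lambda$, where $w_0$ is the longest element of $W$.

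\begin{theorem}\label{thm:level}
For every affine type, every $k\in\N$ and all $\nn,\nn'\in\cN_k$, we have
\[
M^{(k)}_{0,\nn|\nn'}(q)=\sum_{\lambda\in P_k^+}K^{(k)}_{\lambda^*,\nn}(q)\,K^{(k)}_{\lambda,\nn'}(q^{-1}).
\]
In particular, $M^{(k)}_{0,\nn}(q)=K^{(k)}_{0,\nn}(q)$.
\end{theorem}

In type $A$, the last identity follows from \cite{SS00,SS01}; see also \cite{FF05} for $\mathfrak{sl}_2$. Our final result concerns the level-restricted one-dimensional sums $X^{(k)}(B,\lambda)$, whose definition is recalled in Section \ref{sec:X}.

\begin{theorem}\label{thm:X}
Let $\gh$ be of nonexceptional type, let $k\in\N$ and $\nn\in\cN_k$, and let $B$ be a tensor product of KR-crystals with $n_{a,i}$ factors $B^{a,i}$. Then
\[
X^{(k)}(B,0)=M^{(k)}_{0,\nn}(q).
\]
That is, the level-restricted part of \cite[Conjecture 3.10]{HKOTT02} holds in all nonexceptional types.
\end{theorem}

The paper is organized as follows. In Section \ref{sec:gen} we factorize the generating function of the $N$-sums. In Section \ref{sec:one} we study the factors in rank one, by means of Hall-Littlewood functions, and in Section \ref{sec:MN} we deduce Theorem \ref{thm:MN}. In Section \ref{sec:level} we prove Theorem \ref{thm:level}, by showing that the restricted sums are the coefficients of a theta function. Two limit computations are deferred to the appendices. Theorem \ref{thm:X} is proved in Section \ref{sec:X}.

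\section{Generating functions of fermionic sums}\label{sec:gen}

\subsection{Preliminaries}

We write $\mu\leq\lambda$ if $\lambda-\mu\in\sum_a\Z_+\alpha_a$. Let $\mathcal R$ be the ring of formal series $\sum_{\lambda\in P}c_\lambda e^\lambda$ over $\mathbb Q(q)$ whose support lies in a finite union of sets $\{\mu\mid\mu\leq\lambda\}$. A bar denotes the substitution $q\mapsto q^{-1}$ in the coefficients. A series is \emph{$s_a$-invariant} if $c_{s_a\lambda}=c_\lambda$ for all $\lambda$. Products of $s_a$-invariant series are $s_a$-invariant, since each coefficient of a product is a finite convolution.

We regard $(z;q)_\infty$ as a power series in $z$ over $\mathbb Q(q)$. By Euler's expansions,
\begin{equation}\label{eq:euler}
(z;q^{-1})_\infty=1/(qz;q)_\infty.
\end{equation}

The \emph{height} of $(a,i)$ is $i/t_a$. For the vectors $\mm$ that occur in \eqref{eq:N}, we have
\begin{equation}\label{eq:ptop}
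p_{a,i}=h_a(\lambda)+\sum_{j/t_b>i/t_a}C_{ab}\Bigl(j-\frac{t_bi}{t_a}\Bigr)m_{b,j}-\sum_{j>i}(j-i)(n_{a,j}+n'_{a,j}).
\end{equation}
Thus, for fixed $\lambda$, the number $p_{a,i}$ depends only on the entries of $\mm$ of greater height. It equals $h_a(\lambda)$ for all large $i$, and for all $i\geq t_ak$. In particular, $M^{(k)}_{\lambda,\nn|\nn'}$ is the part of the sum $M_{\lambda,\nn|\nn'}$ in which $\mm\in\cN_k$.

\subsection{Factorization of the generating functions}

Let $(q)_\mm=\prod_{a,i}(q_a;q_a)_{m_{a,i}}$. For a finitely supported vector $\nn$ of arbitrary integers indexed by $J_k$, we define
\[
R^{(k)}_\nn=\sum_{\mm\in\cN_k}\frac{q^{Q(\mm,\nn)}}{(q)_\mm}\,e^{\omega(\nn)-\alpha(\mm)}\in\mathcal R,\qquad R_\nn=R_\nn^{(\infty)}.
\]
The following lemma is due to Mozgovoy \cite{Moz06} when $C$ is a symmetric generalized Cartan matrix, $k=\infty$, $\nn'=\zz$, and $n_{a,i}=0$ for $i>1$.

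\begin{lemma}\label{lem:fact}
For all $\nn,\nn'\in\cN_k$, we have $\sum_{\lambda\in P}N^{(k)}_{\lambda,\nn|\nn'}e^\lambda=R^{(k)}_\nn\,\overline{R^{(k)}_{\nn'}}$.
\end{lemma}

\begin{proof}
For every $p\in\Z$, the $q$-binomial theorem gives
\begin{equation}\label{eq:binom}
\qbin{m+p}{m}{q}=\sum_{u+v=m}\frac{q^{vp}}{(q;q)_u(q^{-1};q^{-1})_v}.
\end{equation}
We apply this to every factor of \eqref{eq:N}, which splits $\mm$ as $\mathbf u+\mathbf v$. By \eqref{eq:p}, \eqref{eq:Q} and the symmetry of $A$,
\[
Q(\mathbf u+\mathbf v,\nn)+\sum_{a,i}d_av_{a,i}p_{a,i}=Q(\mathbf u,\nn)-Q(\mathbf v,\nn').
\]
Hence the sums over $\mathbf u$ and $\mathbf v$ separate.
\end{proof}

\section{Fermionic sums in rank one}\label{sec:one}

In this section we take $r=1$, $C=(\kappa)$ with $\kappa\in\{1,2\}$, and $t_1=d_1=1$. When $\kappa=1$ we allow half-integer powers of $q$. This does not affect Lemma \ref{lem:fact}, and such powers will disappear when we substitute $q_a$ for $q$.

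A \emph{profile} is a concave, nondecreasing, eventually constant sequence of integers $(K_i)_{i\geq0}$ with $K_0=0$. We denote its limit by $K_\infty$. The profiles are exactly the sequences $K_i=\sum_j\min(i,j)n_j$ with $(n_j)\in\cN_\infty$. For a profile $K$, let
\[
r_K(q;y)=\sum_{(m_i)\in\cN_\infty}\frac{q^{\frac\kappa2\sum_{i,l}\min(i,l)m_im_l-\sum_iK_im_i}}{\prod_i(q;q)_{m_i}}\,y^{\sum_iim_i}.
\]
We also set
\[
\xi(q;y)=\begin{cases}(qy;q)_\infty&\text{if }\kappa=2,\\(q^{1/2}y;q)_\infty(q^2y^2;q^2)_\infty&\text{if }\kappa=1.\end{cases}
\]
By \eqref{eq:euler}, we have
\begin{equation}\label{eq:xixi}
\xi\,\overline\xi=1/(1-y^{2/\kappa}).
\end{equation}

\begin{lemma}\label{lem:pal}
For every profile $K$, the series $f_K=\xi\,r_K$ is a polynomial in $y$, and it satisfies $f_K(y)=y^{2K_\infty/\kappa}f_K(1/y)$.
\end{lemma}

\begin{proof}
We use the notation of \cite[Chapter III]{Mac95}, with $\sP_\mu$ the Hall-Littlewood function with parameter $q$, and we put $(\mu'|\nu')=\sum_i\mu_i'\nu_i'$. Let $\nu$ be the partition with $K_i=\nu_1'+\cdots+\nu_i'$, so that $|\nu|=K_\infty$. Encoding $(m_i)$ by the partition $\mu$ with these multiplicities, we get
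\[
r_\nu:=r_K=\sum_\mu\frac{q^{\kappa n(\mu)+\kappa|\mu|/2-(\mu'|\nu')}}{b_\mu(q)}\,y^{|\mu|}.
\]
Let $u$ be the alphabet $(1,q,q^2,\ldots)$, and let $H(x)=\prod_i(1-x_i)^{-1}$. By \cite[III.2, Example 1; III.(4.4); III.5, Example 1]{Mac95}, we have $\sP_\mu(u)=q^{n(\mu)}/b_\mu(q)$ and
\begin{align*}
\Pi(x,z)&:=\prod_{i,j}\frac{1-qx_iz_j}{1-x_iz_j}=\sum_\mu b_\mu(q)\sP_\mu(x)\sP_\mu(z),\\
\Phi(x)&:=H(x)\prod_{i<j}\frac{1-qx_ix_j}{1-x_ix_j}=\sum_\mu\sP_\mu(x).
\end{align*}
Note that $\Pi(x,u)=H(x)$. Warnaar's identity \cite[Theorem 1.1]{War06} states that
\[
\sum_{\mu,\nu}q^{n(\mu)+n(\nu)-(\mu'|\nu')}\sP_\mu(x)\sP_\nu(z)=H(x)H(z)\prod_{i,j}\frac{1-x_iz_j}{1-q^{-1}x_iz_j}.
\]
Its right hand side is $H(z)\Pi(x,u\cup q^{-1}z)$. Comparing the coefficients of $\sP_\mu(x)$, we find
\begin{equation}\label{eq:war}
\sum_\nu\frac{q^{n(\mu)+n(\nu)-(\mu'|\nu')}}{b_\mu(q)}\,\sP_\nu(z)=H(z)\,\sP_\mu(u\cup q^{-1}z).
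\end{equation}

If $\kappa=2$, we multiply \eqref{eq:war} by $q^{n(\mu)}(qy)^{|\mu|}=b_\mu(q)\sP_\mu(qyu)$ and sum over $\mu$. This gives
\[
\sum_\nu q^{n(\nu)}r_\nu\sP_\nu(z)=H(z)\,\Pi(qyu,u\cup q^{-1}z)=\frac{H(z)H(yz)}{\xi}.
\]
If $\kappa=1$, we multiply by $(q^{1/2}y)^{|\mu|}$ instead. We have $\Phi(x\cup x')=\Phi(x)\Phi(x')\Pi(x,x')$, and the product $\Phi(q^{1/2}yu)$ telescopes to $1/\xi$. Hence
\[
\sum_\nu q^{n(\nu)}r_\nu\sP_\nu(z)=H(z)\,\Phi(q^{1/2}yu\cup q^{-1/2}yz)=\frac{H(z)H(y^2z)\Phi(q^{-1/2}yz)}{\xi}.
\]
In both cases, each homogeneous component in $z$ of the numerator is a polynomial in $y$, and the numerator is invariant under $(y,z)\mapsto(y^{-1},y^{2/\kappa}z)$. The $\sP_\nu$ are linearly independent and homogeneous of degree $|\nu|$, so the lemma follows.
\end{proof}

The next lemma accounts for all the cancellation in Theorem \ref{thm:MN}(1).

\begin{lemma}\label{lem:van}
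Let $j\geq1$ and $s\geq0$. Let $K,K'$ be concave sequences of integers indexed by $\{0,\ldots,j+1\}$, such that $K_0=K_0'=0$ and
\[
K_j+K_j'<\kappa s\leq K_{j+1}+K_{j+1}'.
\]
Put $p_i=K_i+K_i'-\kappa\sum_{l\leq j}\min(i,l)m_l$. Then
\[
\sum_{m_1+2m_2+\cdots+jm_j=s}q^{\frac\kappa2\sum_{i,l}\min(i,l)m_im_l-\sum_iK_im_i}\prod_{i=1}^j\qbin{m_i+p_i}{m_i}{q}=0.
\]
\end{lemma}

\begin{proof}
For $c\in\Z$, replacing $K_i,K_i'$ by $K_i+ci$, $K'_i-ci$ multiplies the sum by $q^{-cs}$. So we may assume that $K_j'=K_{j-1}'$. Define $\tilde K_i=K_i$ and $\tilde K_i'=K_i'$ for $i\leq j$, and
\[
\tilde K_i=\kappa s-1-K_j',\qquad\tilde K_i'=K_j'\qquad(i>j).
\]
Then $\tilde K'$ is a profile. So is $\tilde K$, because the hypothesis and the concavity of $K+K'$ give
\[
0\leq\tilde K_{j+1}-\tilde K_j\leq(K+K')_{j+1}-(K+K')_j\leq(K+K')_j-(K+K')_{j-1}=K_j-K_{j-1}.
\]
Since $\tilde K_\infty+\tilde K'_\infty=\kappa s-1$, Lemma \ref{lem:pal} and \eqref{eq:xixi} show that
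\[
G(y)=r_{\tilde K}\,\overline{r_{\tilde K'}}=(1-y^{2/\kappa})f_{\tilde K}\,\overline{f_{\tilde K'}}
\]
is a polynomial with $G(y)=-y^{2s}G(1/y)$. Its coefficient of $y^s$ is therefore zero.

By Lemma \ref{lem:fact}, this coefficient is a sum like the one in the statement, formed with $\tilde K,\tilde K'$ and taken over all $(m_i)_{i\geq1}$ with $\sum_iim_i=s$. If the largest $i$ with $m_i>0$ exceeds $j$, then the vacancy number at $i$ is $-1$, and the corresponding $q$-binomial coefficient vanishes. The remaining terms form the sum in the statement.
\end{proof}

\section{The identity $M=N$ and the Weyl group}\label{sec:MN}

We return to an arbitrary datum. Throughout this section, the results of Section \ref{sec:one} are applied at a node $a$, with $\kappa=C_{aa}$ and with $q_a$ in place of $q$. Note that $A_{ai,al}=d_a\kappa\min(i,l)$. For $b\neq a$ and $l\geq1$, the sequence
\[
g^{b,l}_i=-\frac{A_{ai,bl}}{d_a}=-C_{ab}\min\Bigl(l,\frac{t_bi}{t_a}\Bigr)\qquad(i\geq0)
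\]
is a profile by \eqref{eq:datum}, and its limit is $-lC_{ab}$. We write $\xi_a=\xi(q_a;e^{-\alpha_a})\in\mathcal R$.

\begin{lemma}\label{lem:inv}
For all $\nn\in\cN_\infty$ and $a\in I_r$, the series $\xi_aR_\nn$ is $s_a$-invariant.
\end{lemma}

\begin{proof}
In the definition of $R_\nn$, fix the entries $m_{b,l}$ with $b\neq a$, and sum over the entries $m_{a,i}$. The result is a scalar multiple of $e^\gamma r_K(q_a;e^{-\alpha_a})$, where
\[
\gamma=\omega(\nn)-\sum_{b\neq a,\,l}l\,m_{b,l}\alpha_b,\qquad K_i=L_{a,i}(\nn)+\sum_{b\neq a,\,l}m_{b,l}\,g_i^{b,l}.
\]
Here $K$ is a profile with $K_\infty=h_a(\gamma)$. By Lemma \ref{lem:pal}, $e^\gamma f_K(e^{-\alpha_a})$ is $s_a$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MN}]
We begin with (2). By Lemma \ref{lem:fact} and \eqref{eq:xixi},
\[
\sum_\lambda N_{\lambda,\nn|\nn'}e^{\lambda+\rho}=(e^\rho-e^{s_a\rho})\,(\xi_aR_\nn)\,\overline{(\xi_aR_{\nn'})}.
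\]
By Lemma \ref{lem:inv}, this series changes sign under $s_a$, for every $a$.

For (1), we must show that the non-admissible vectors contribute zero to \eqref{eq:N}. As in \cite{DFK08}, we look at the highest negative vacancy number. Order the pairs $(a,i)$ by height, breaking ties by the value of $a$. Given a non-admissible $\mm$, let $(a,j)$ be the largest pair with $p_{a,j}<0$. By \eqref{eq:ptop} and the dominance of $\lambda$, this pair exists and $j<t_ak$.

Let $s=\sum_{i\leq j}i\,m_{a,i}$. The \emph{class} of $\mm$ consists of the vectors obtained by replacing $(m_{a,1},\ldots,m_{a,j})$ with any tuple of nonnegative integers having the same value of $s$. Such a replacement preserves $\alpha(\mm)$. By \eqref{eq:ptop}, it also preserves all vacancy numbers of height at least $j/t_a$, and hence the pair $(a,j)$. So the classes partition the non-admissible vectors, and it suffices to show that each class contributes zero.

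Fix a class. The $q$-binomial coefficients at $(a,i)$ with $i>j$ are constant on it. For $b\neq a$, we use \eqref{eq:binom} to write the one at $(b,l)$ as a linear combination, with constant coefficients, of the powers $q_b^{v_{b,l}p_{b,l}}$ with $0\leq v_{b,l}\leq m_{b,l}$. Up to factors that are constant on the class, we have
\begin{align*}
q_b^{v_{b,l}p_{b,l}}&\sim q_a^{v_{b,l}\sum_{i\leq j}g_i^{b,l}m_{a,i}},\\
q^{Q(\mm,\nn)}&\sim q_a^{\frac\kappa2\sum_{i,l\leq j}\min(i,l)m_{a,i}m_{a,l}-\sum_{i\leq j}\left(L_{a,i}(\nn)+\sum_{b\neq a,\,l}m_{b,l}g_i^{b,l}\right)m_{a,i}}.
\end{align*}
In the second line, the interaction with the entries $m_{a,l}$ for $l>j$ is constant because it depends only on $s$. The contribution of the class is therefore a linear combination of sums as in Lemma \ref{lem:van}, with
\begin{align*}
K_i&=L_{a,i}(\nn)+\sum_{b\neq a,\,l}(m_{b,l}-v_{b,l})g_i^{b,l},\\
K_i'&=L_{a,i}(\nn')+\sum_{b\neq a,\,l}v_{b,l}\,g_i^{b,l}-\kappa i\sum_{l>j}m_{a,l}.
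\end{align*}
Both sequences are concave and vanish at $0$. For $i\leq j+1$, we have $p_{a,i}=K_i+K_i'-\kappa\sum_{l\leq j}\min(i,l)m_{a,l}$. The inequalities $p_{a,j}<0\leq p_{a,j+1}$ are then exactly those required in Lemma \ref{lem:van}, so each of these sums vanishes.
\end{proof}

\section{The restricted sums and the affine Weyl group}\label{sec:level}

From now on the datum is affine. Our goal in this section is to prove Theorem \ref{thm:level}.

\subsection{Preliminaries}

We first recall some facts from \cite[Chapter 6 and Sections 8.3, 10.4]{Kac90}. Let $\delta$ be the null root of $\gh$, and let $a_0=2$ in type $A_{2r}^{(2)}$ and $a_0=1$ otherwise. We identify $q$ with $e^{-\delta/a_0}$. Our bilinear form is $a_0$ times the normalized form of \cite{Kac90}, and $\Gamma$ is the lattice denoted there by $M$. We have $(\lambda,\alpha_a)=d_ah_a(\lambda)/t_a$. The lattice $\Gamma$ is even, and $(P,\Gamma)\subset\Z$. The vector $\vartheta\in\Gamma$ is dominant, with $|\vartheta|^2=2$ and $(\rho,\vartheta)=h^\vee-1$.

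For every $\ell\in\N$, the group $W_\ell=W\ltimes\ell\Gamma$ is generated by the reflections in the walls of the alcove
\[
\{\gamma\in P\otimes\mathbb R\mid\gamma\text{ is dominant and }(\gamma,\vartheta)\leq\ell\},
\]
which is a fundamental domain. If $\ell=k+h^\vee$, the points of $P$ in its interior are the $\lambda+\rho$ with $\lambda\in P_k^+$. Taking $\ell=1$, we see that
\begin{equation}\label{eq:two}
(\beta,\vartheta)\geq2\quad\text{for every nonzero dominant }\beta\in\Gamma,
\end{equation}
since otherwise $\beta$ and $0$ would be two points of one orbit in the alcove.

Let $\Delta=\prod(1-e^{-\alpha})$, the product being over the positive roots of $\g$. Let $\Xi=\prod(1-q^{a_0j}e^{-\gamma})$, the product being over the real roots $\gamma+j\delta$ of $\gh$ with $\gamma>0$ and $j>0$. By \cite[Proposition 6.3]{Kac90}, the factors of $\Xi$ with $\gamma$ proportional to $\alpha_a$ multiply to $\xi_a$, and the other factors are permuted by $s_a$. Every $\gamma$ is $W$-conjugate to a multiple of some $\alpha_a$, so \eqref{eq:xixi} gives $\Xi\,\overline\Xi=1/\Delta$ in $\mathcal R$.

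We also work in the ring $\Z[P]((q))$, with the $q$-adic topology and the involution $(e^\lambda)^*=e^{-\lambda}$. Let
\[
\varphi=\prod_a(q_a;q_a)_\infty,\qquad\Omega=\varphi\,\Xi\,\Xi^*.
\]
Then $\Omega$ is $W$-invariant, and $\Delta\Omega$ is the Weyl-Kac denominator of $\gh$. We say that $F=\sum_\gamma F_\gamma e^\gamma\in\Z[P]((q))$ \emph{has level $\ell$} if
\[
F_{\gamma+\ell\beta}=q^{(\gamma,\beta)+\ell|\beta|^2/2}F_\gamma\qquad(\gamma\in P,\ \beta\in\Gamma).
\]
Levels add under multiplication. By the denominator identity, $e^\rho\Delta\Omega$ has level $h^\vee$.

Finally, let $V(\lambda)$ be the irreducible $\g$-module of highest weight $\lambda$, and let $\mathcal V=\Z[q^{\pm1}][P]^W$. We define the graded characters
\[
\chi_\nn=\sum_{\lambda\in P^+}M_{\lambda,\nn}\ch V(\lambda)\in\mathcal V.
\]

\begin{lemma}\label{lem:char}
For all $\nn,\nn'\in\cN_\infty$, we have
\[
\Xi R_\nn=\chi_\nn,\qquad\Xi R_\zz=1,\qquad\sum_{\lambda\in P^+}M_{\lambda,\nn|\nn'}\ch V(\lambda)=\chi_\nn\overline{\chi_{\nn'}}.
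\]
\end{lemma}

\begin{proof}
The series $\Xi R_\nn=(\Xi/\xi_a)(\xi_aR_\nn)$ is $s_a$-invariant for all $a$, by Lemma \ref{lem:inv}. Its support is thus $W$-stable and bounded above by $\omega(\nn)$, and so it is finite. For $\nn=\zz$ the support is $\{0\}$, which gives $\Xi R_\zz=1$. By Lemma \ref{lem:fact},
\[
\sum_\lambda N_{\lambda,\nn|\nn'}e^\lambda=\Delta\,(\Xi R_\nn)\,\overline{(\Xi R_{\nn'})}.
\]
By Weyl's character formula and Theorem \ref{thm:MN}(1), the coefficient of $\ch V(\lambda)$ in $(\Xi R_\nn)\overline{(\Xi R_{\nn'})}$ is $M_{\lambda,\nn|\nn'}$. Taking $\nn'=\zz$ gives the first identity, and the third follows.
\end{proof}

\subsection{Vectors as paths}

For $\zeta\in P$, let $[\zeta]$ be the vector whose entry at $(a,1)$ is $h_a(\zeta)$, and whose other entries are zero. To finitely supported integer vectors $\mm,\nn$ we attach the step functions
\[
u_\mm(x)=\sum_{i/t_a>x}t_am_{a,i}\alpha_a\in\Gamma,\qquad v_\nn(x)=\sum_{i/t_a>x}t_an_{a,i}\omega_a\qquad(x\geq0).
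\]
Identities between step functions are understood to hold away from the jumps. Integrating over $[0,\infty)$ term by term, we obtain
\begin{equation}\label{eq:int}
\alpha(\mm)=\int u_\mm,\qquad\omega(\nn)=\int v_\nn,\qquad Q(\mm,\nn)=\frac12\int\bigl(|u_\mm-v_\nn|^2-|v_\nn|^2\bigr).
\end{equation}
Likewise, the vacancy numbers of $\mm$ for the pair $\nn|[\zeta]$ are given, for $i\geq1$, by
\begin{equation}\label{eq:path}
p_{a,i}=h_a(\pi(i/t_a)),\qquad\text{where }\pi(x)=\zeta+\int_0^x(v_\nn-u_\mm).
\end{equation}

\begin{lemma}\label{lem:dom}
Let $\zeta\in P^+$ and $k\in\N\cup\{\infty\}$. Suppose that $m_{a,i}\geq0$ for $i<t_ak$, and that $p_{a,i}\geq0$ for $(a,i)\in J_k$. Then $\pi(x)$ is dominant for all real $x$ with $0\leq x\leq k$.
\end{lemma}

\begin{proof}
Let $(a,i)\in J_k$. On the interval between $(i-1)/t_a$ and $i/t_a$, both $h_a(v_\nn)$ and the $\alpha_a$-coordinate of $u_\mm$ are constant, and the other coordinates of $u_\mm$ are nonincreasing. Since $C_{ab}\leq0$ for $b\neq a$, the function $h_a(\pi(x))$ is concave there. It is nonnegative at both endpoints.
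\end{proof}

\subsection{A Hermitian form on graded characters}

Since $\chi_{[\zeta]}$ equals $\ch V(\zeta)$ plus terms of lower highest weight, the $\chi_{[\zeta]}$ with $\zeta\in P^+$ form a basis of $\mathcal V$ over $\Z[q^{\pm1}]$. We now show that linear relations among the $\chi_\nn$ survive the restriction to level $k$. The recursion used in the proof is a form of the $Q$-system; compare \cite[Section 6]{HKOTY99}.

\begin{lemma}\label{lem:lin}
Let $k\in\N$ and $\nn\in\cN_k$, and write $\chi_\nn=\sum_{\zeta\in P^+}c_\zeta\chi_{[\zeta]}$. Then $R^{(k)}_\nn=\sum_{\zeta\in P^+}c_\zeta R^{(k)}_{[\zeta]}$.
\end{lemma}

\begin{proof}
For the moment, let $\nn\in\Z^{J_k}$ be arbitrary. The map $\nn\mapsto L(\nn)$ is a bijection from $\Z^{J_k}$ onto the integer arrays $(L_{b,j})_{j\geq1}$ that are constant for $j\geq t_bk$, and the constant is $h_b(\omega(\nn))$. Given $(a,i)$ with $1\leq i<t_ak$, we may therefore define $\nn^\pm\in\Z^{J_k}$ by
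\[
L_{b,j}(\nn^+)=L_{b,j}(\nn)-\delta_{ab}\delta_{ij},\qquad L_{b,j}(\nn^-)=L_{b,j}(\nn)-A_{ai,bj}/d_b.
\]
Then $\omega(\nn^+)=\omega(\nn)$ and $\omega(\nn^-)=\omega(\nn)-i\alpha_a$. If $\mathbf e$ is the unit vector at $(a,i)$, then
\[
Q(\mm,\nn^+)=Q(\mm,\nn)+d_am_{a,i},\qquad Q(\mm+\mathbf e,\nn)=Q(\mathbf e,\nn)+Q(\mm,\nn^-).
\]
Cancelling the factor $1-q_a^{m_{a,i}}$ against $(q)_\mm$, we get
\[
R^{(l)}_\nn-R^{(l)}_{\nn^+}=q^{Q(\mathbf e,\nn)}R^{(l)}_{\nn^-}\qquad\text{for }l\in\{k,\infty\}.
\]

Finitely many moves $\nn\mapsto\nn^+$ and their inverses lead from $\nn$ to $[\omega(\nn)]$. Hence $R^{(l)}_\nn-R^{(l)}_{[\omega(\nn)]}$ is a finite linear combination of series $R^{(l)}_{\nn''}$ with $\nn''\in\Z^{J_k}$ and $\omega(\nn'')<\omega(\nn)$, and its coefficients do not depend on $l$. Iterating, we obtain a formal expansion
\[
R^{(l)}_\nn=\sum_{\zeta\leq\omega(\nn)}c'_\zeta R^{(l)}_{[\zeta]},
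\]
with the same coefficients for $l=k$ and $l=\infty$. Such an expansion is unique, because $R^{(l)}_{[\zeta]}$ equals $e^\zeta$ plus lower terms.

Now let $\nn\in\cN_k$. Lemma \ref{lem:char} gives $R_\nn=\sum_{\zeta\in P^+}c_\zeta R_{[\zeta]}$. So $c'_\zeta=c_\zeta$ for dominant $\zeta$, and $c'_\zeta=0$ otherwise.
\end{proof}

For $k\in\N\cup\{\infty\}$, let $\langle f,g\rangle_k$ be the form on $\mathcal V$ that is $\Z[q^{\pm1}]$-linear in $f$ and in $\overline g$, and that takes the value $M^{(k)}_{0,[\eta]|[\zeta]}$ on $(\chi_{[\eta]},\chi_{[\zeta]})$. By Theorem \ref{thm:MN}(1) and Lemma \ref{lem:fact}, $M^{(k)}_{0,\nn|\nn'}$ is the constant term of $R^{(k)}_\nn\overline{R^{(k)}_{\nn'}}$. Hence Lemma \ref{lem:lin} (or Lemma \ref{lem:char}, if $k=\infty$) gives
\begin{equation}\label{eq:form}
\langle\chi_\nn,\chi_{\nn'}\rangle_k=M^{(k)}_{0,\nn|\nn'}\quad(\nn,\nn'\in\cN_k),\qquad\langle g,f\rangle_k=\overline{\langle f,g\rangle_k}.
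\end{equation}
By Lemma \ref{lem:char}, $\langle f,g\rangle_\infty$ is the coefficient of $\ch V(0)$ in $f\overline g$.

\begin{lemma}\label{lem:small}
For $k\in\N$ and $\lambda,\mu\in P_k^+$, we have $\langle\ch V(\lambda),\ch V(\mu)\rangle_k=\delta_{\lambda^*,\mu}$.
\end{lemma}

\begin{proof}
The formula holds for $\langle\,,\rangle_\infty$. By unitriangularity, it is enough to show that $M^{(k)}_{0,[\eta]|[\zeta]}=M_{0,[\eta]|[\zeta]}$ for all dominant $\eta\leq\lambda$ and $\zeta\leq\mu$. For such weights we have $(\eta+\zeta,\vartheta)\leq2k$.

Suppose that an admissible $\mm$ in the sum $M_{0,[\eta]|[\zeta]}$ has a nonzero entry of height greater than $k$, and let $x_0$ be the greatest such height. Let $\beta\in\Gamma\setminus\{0\}$ be the value of $u_\mm$ just below $x_0$. The path \eqref{eq:path} satisfies $\pi(x)=(x_0-x)\beta$ just below $x_0$, so $\beta$ is dominant by Lemma \ref{lem:dom}. Since $u_\mm\geq\beta$ on $[0,x_0)$, it follows from \eqref{eq:two} that
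\[
(\eta+\zeta,\vartheta)=\int(u_\mm,\vartheta)\geq x_0(\beta,\vartheta)>2k.
\]
This is a contradiction.
\end{proof}

\subsection{The restricted sums as coefficients of a theta function}

Let $k\in\N$. Let $\mathcal S_k$ be the set of $\mm\in\Z^{J_k}$ with $m_{a,i}\geq0$ for $i<t_ak$; the top entries $m_{a,t_ak}$ may be negative. For $\nn\in\cN_k$, we define
\begin{equation}\label{eq:theta}
\Theta^{(k)}_\nn=\frac1\varphi\sum_{\mm\in\mathcal S_k}\frac{q^{Q(\mm,\nn)}}{(q)'_\mm}\,e^{\alpha(\mm)-\omega(\nn)},\qquad(q)'_\mm=\prod_a\prod_{i<t_ak}(q_a;q_a)_{m_{a,i}}.
\end{equation}

By \eqref{eq:int}, an upper bound on $Q(\mm,\nn)$ gives an upper bound on $\int|u_\mm|^2$. Nonzero vectors of $\Gamma$ have squared length at least $2$, and the coordinates of $u_\mm$ are monotone. It follows that
\begin{equation}\label{eq:fin}
\text{only finitely many $\mm$ in $\mathcal S_k$, or in $\cN_\infty$, have $Q(\mm,\nn)$ below a given bound.}
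\end{equation}
So $\Theta^{(k)}_\nn$ and $R_\nn$ lie in $\Z[P]((q))$, and the identity $\Xi R_\nn=\chi_\nn$ holds there too.

Changing the top entries of $\mm$ adds an arbitrary $\beta\in\Gamma$ to $u_\mm$ on $[0,k)$. By \eqref{eq:int}, this adds $k\beta$ to $\gamma=\alpha(\mm)-\omega(\nn)$, and it adds $(\gamma,\beta)+k|\beta|^2/2$ to $Q(\mm,\nn)$. Therefore \emph{$\Theta^{(k)}_\nn$ has level $k$}.

For $\zeta\in P^+$, put $(q)_\zeta=\prod_a(q_a;q_a)_{h_a(\zeta)}$ and
\[
\Pi_\zeta=\overline{\chi_{[\zeta]}}=\sum_{\lambda\in P^+}\Pi_{\zeta\lambda}\ch V(\lambda).
\]
By Lemma \ref{lem:char}, we have $\Pi_{\zeta\lambda}=M_{\lambda,\zz|[\zeta]}$. Since $Q(\mm,\zz)>0$ for $\mm\neq\zz$, this shows that $\Pi_{\zeta\lambda}\in\delta_{\zeta\lambda}+q\Z[q]$.

\begin{proposition}\label{prop:spinon}
For all $k\in\N$ and $\nn\in\cN_k$, we have
\[
\Theta^{(k)}_\nn=\sum_{\zeta\in P^+}\langle\chi_\nn,\chi_{[\zeta]}\rangle_k\,\frac{\Pi_\zeta}{(q)_\zeta}.
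\]
In particular, $\Theta^{(k)}_\nn$ is $W$-invariant.
\end{proposition}

\begin{proposition}\label{prop:cauchy}
For all $\lambda\in P^+$, we have
\[
\frac{\ch V(\lambda)}{\Omega}=\sum_{\zeta\in P^+}\Pi_{\zeta\lambda}\,\frac{\Pi_\zeta}{(q)_\zeta}.
\]
\end{proposition}

In both sums, the coefficients tend to zero $q$-adically by \eqref{eq:fin}. We prove the first proposition in Appendix \ref{app:A}, by computing a limit of the identity $\Xi R_\nn=\chi_\nn$. The limit of the $M$-sums is of the kind used for the spinon formulas in \cite[Section 5]{HKOTY99}. The second proposition is the case $k\to\infty$ of the first, as we show in Appendix \ref{app:B}. It has the form of BGG reciprocity for current algebras \cite{CI15}. Kato and Loktev \cite{KL19} found a related expansion of integrable characters in terms of global Weyl modules, with one-dimensional sums as coefficients.

\subsection{Proof of Theorem \ref{thm:level}}

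Fix $k\in\N$, and let $\ell=k+h^\vee$. For $\lambda\in P_k^+$, define a $\Z[q^{\pm1}]$-linear map $K_\lambda\colon\Z[q^{\pm1}][P]\to\Z[q^{\pm1}]$ by
\begin{equation}\label{eq:Kmap}
K_\lambda(e^\mu)=\begin{cases}\epsilon(w)\,q^{-(|\mu+\rho|^2-|\lambda+\rho|^2)/2\ell}&\text{if }\mu=w\cdot\lambda\text{ with }w\in W_\ell,\\0&\text{if }\mu\notin W_\ell\cdot\lambda.\end{cases}
\end{equation}
We have $K_\lambda(e^{w\cdot\mu})=\epsilon(w)K_\lambda(e^\mu)$ for $w\in W$. So Weyl's character formula gives $K_\lambda(\ch V(\mu))=K_\lambda(e^\mu)$ for $\mu\in P^+$, and hence $K_\lambda(\chi_\nn)=K^{(k)}_{\lambda,\nn}$.

Let $\nn\in\cN_k$. The series $\Omega\,\Theta^{(k)}_\nn$ is $W$-invariant, so we may write
\[
\Omega\,\Theta^{(k)}_\nn=\sum_{\mu\in P^+}b_\mu\ch V(\mu),
\]
where the coefficients $b_\mu\in\Z((q))$ tend to zero. Dividing by $\Omega$ and applying Proposition \ref{prop:cauchy}, we get
\[
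\Theta^{(k)}_\nn=\sum_{\zeta\in P^+}\Bigl(\sum_\mu\Pi_{\zeta\mu}b_\mu\Bigr)\frac{\Pi_\zeta}{(q)_\zeta}.
\]
The rearrangement is allowed because $b_\mu\to0$, $\Pi_{\zeta\mu}\in\Z[q]$, and $\Pi_{\zeta\mu}\to0$ for each fixed $\mu$. Convergent expansions of this form are unique, since $\Pi_\zeta/(q)_\zeta\equiv\ch V(\zeta)$ modulo $q$. So Proposition \ref{prop:spinon} shows that
\[
\sum_\mu\Pi_{\zeta\mu}b_\mu=\langle\chi_\nn,\chi_{[\zeta]}\rangle_k=\sum_\mu\Pi_{\zeta\mu}\langle\chi_\nn,\ch V(\mu)\rangle_k\qquad(\zeta\in P^+).
\]
By unitriangularity, $b_\mu=\langle\chi_\nn,\ch V(\mu)\rangle_k$.

Next, consider
\[
F=e^\rho\Delta\Omega\,\Theta^{(k)}_\nn=\sum_{\mu\in P^+}b_\mu\sum_{w\in W}\epsilon(w)e^{w(\mu+\rho)}.
\]
This series is skew under $W$, and it has level $h^\vee+k=\ell$. Equivalently, the function $\gamma\mapsto q^{-|\gamma|^2/2\ell}F_\gamma$ is skew under $W_\ell$. It therefore vanishes on the walls, and it is determined by its values at the points $\lambda+\rho$ with $\lambda\in P_k^+$. Explicitly, for all $\mu\in P^+$,
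\[
b_\mu=\sum_{\lambda\in P_k^+}b_\lambda\,\overline{K_\lambda(\ch V(\mu))}.
\]
The $\chi_\nn$ with $\nn\in\cN_k$ span $\mathcal V$, and so do the $\ch V(\mu)$. We conclude that
\begin{equation}\label{eq:half}
\langle f,g\rangle_k=\sum_{\lambda\in P_k^+}\langle f,\ch V(\lambda)\rangle_k\,\overline{K_\lambda(g)}\qquad(f,g\in\mathcal V).
\end{equation}

Finally, let $\lambda\in P_k^+$. By \eqref{eq:half} and Lemma \ref{lem:small}, we have $\langle\ch V(\lambda),f\rangle_k=\overline{K_{\lambda^*}(f)}$. Since the form is Hermitian,
\begin{equation}\label{eq:Kform}
\langle f,\ch V(\lambda)\rangle_k=K_{\lambda^*}(f).
\end{equation}
We substitute this into \eqref{eq:half} and take $f=\chi_\nn$ and $g=\chi_{\nn'}$. By \eqref{eq:form}, this is the first assertion of the theorem. The second is the case $\nn'=\zz$, because $K_\lambda(1)=\delta_{\lambda,0}$. \qed

\begin{example}
Let $\gh$ be untwisted, with $\g$ of type $B_2$ and $\alpha_2$ short. Let $k=1$ and $\nn=[4\omega_2]$. Three admissible vectors contribute to $M_{0,\nn}=q^{-6}+q^{-4}+q^{-2}$. The last has $m_{1,2}=m_{2,4}=1$, and it is the only one outside $\cN_1$. The only other nonzero term of \eqref{eq:K} for $\lambda=0$ is $-q^{-2}M_{4\omega_2,\nn}=-q^{-2}$. So $K^{(1)}_{0,\nn}=q^{-6}+q^{-4}=M^{(1)}_{0,\nn}$.
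\end{example}

\begin{remark}
Equation \eqref{eq:Kform} also treats nonzero weights $\lambda\in P_k^+$. If $\ch V(\lambda^*)=\sum_\zeta c_\zeta\chi_{[\zeta]}$, then
\[
K^{(k)}_{\lambda,\nn}=\sum_\zeta\overline{c_\zeta}\,M^{(k)}_{0,\nn|[\zeta]},
\]
with coefficients independent of $k$ and $\nn$. If $\ch V(\lambda^*)=\chi_{\nn'}$ for some $\nn'\in\cN_k$, then $K^{(k)}_{\lambda,\nn}$ is the single positive sum $M^{(k)}_{0,\nn|\nn'}$.
\end{remark}

\begin{remark}
By the Weyl-Kac formula, the proof above shows that $\Theta^{(k)}_\nn=\sum_{\lambda\in P_k^+}K^{(k)}_{\lambda^*,\nn}\ch L_k(\lambda)$. Here $L_k(\lambda)$ is the integrable $\gh$-module of level $k$ with $V(\lambda)$ in degree zero. For $\nn=\zz$, this recovers the formula for the vacuum character conjectured in \cite{KNS93} and \cite[Section 5]{HKOTT02}; see \cite{BKP21} for an earlier proof in the untwisted types.
\end{remark}

\section{An application to level-restricted one-dimensional sums}\label{sec:X}

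Let $B$ be the crystal of a finite-dimensional $U_q'(\gh)$-module, with classical weight function $\wt\colon B\to P$. Let $D\colon B\to\Z$ be a function that is constant on classical components. For $k\in\N\cup\{\infty\}$, we set
\[
X^{(k)}(B,\lambda)=\sum_bq^{D(b)},
\]
where $b$ runs over the elements of weight $\lambda$ with $\varepsilon_a(b)=0$ for all $a\in I_r$ and $\varepsilon_0(b)\leq k$. We use Kashiwara's convention for tensor products. For $k\in\N$, consider the following conditions:
\begin{itemize}
\item[(B1)] $B(k\Lambda_0)\otimes B$ is a disjoint union of crystals of irreducible integrable highest weight modules.
\item[(B2)] $D(e_0b)=D(b)-1$ whenever $\varepsilon_0(b)>k$.
\end{itemize}

The next proposition is a form of the bosonic formula of Schilling and Shimozono \cite{SS00}, who treat the nonexceptional types. We include a proof that is independent of the type. It follows the cancellation argument of Littelmann \cite{Lit94}, phrased in terms of Demazure crystals.

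\begin{proposition}\label{prop:bos}
Suppose that \textup{(B1)} and \textup{(B2)} hold. Then for all $\lambda\in P_k^+$, we have
\[
X^{(k)}(B,\lambda)=K_\lambda\Bigl(\sum_{\mu\in P^+}X^{(\infty)}(B,\mu)\ch V(\mu)\Bigr).
\]
\end{proposition}

\begin{proof}
For $0\leq i\leq r$, a \emph{tail} will mean an $i$-string with its highest element removed. We first show that the complement of the highest weight element in $B(\Lambda)$ is a disjoint union of tails.

The Demazure crystals $B_w(\Lambda)$ exhaust $B(\Lambda)$, and they have the following properties \cite[Propositions 3.2.3 and 3.3.5]{Kas93}. An $i$-string meets $B_w(\Lambda)$ in the empty set, in its highest element, or in the whole string. If $s_iw<w$, then every $x\in B_w(\Lambda)$ with $e_ix=0$ lies in $B_{s_iw}(\Lambda)$.

Fix a total order on the affine Weyl group that refines the length. If $x$ is not the highest weight element, let $w\neq1$ be the first element with $x\in B_w(\Lambda)$, and let $i(x)$ be the least $i$ with $s_iw<w$. By the second property, $x$ lies in the tail of its $i(x)$-string. By the first, all elements of that tail lie in the same Demazure crystals, and so they have the same $i(x)$. This gives the required partition.

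Let $u$ be the highest weight element of $B(k\Lambda_0)$. By the tensor product rule, $e_i(u\otimes b)\neq0$ if and only if $\varepsilon_i(b)>k\delta_{i0}$. In that case, the $i$-string of $u\otimes b$ has the form $u\otimes b_0,\ldots,u\otimes b_s$, with $b_j=f_i^jb_0$ and $\varepsilon_i(b_0)=k\delta_{i0}$. By (B1), $u\otimes B$ is therefore a disjoint union of highest weight elements and of tails.

The right hand side of the proposition is $\sum_{b\in B}q^{D(b)}K_\lambda(e^{\wt b})$. If $u\otimes b$ is a highest weight element, then $\wt b\in P_k^+$, so these elements contribute $X^{(k)}(B,\lambda)$. It remains to show that each tail $b_1,\ldots,b_s$ contributes zero.

The $i$-th generating reflection of $W_\ell$ exchanges $\wt b_j+\rho$ and $\wt b_{s+1-j}+\rho$. By \eqref{eq:Kmap}, it suffices to check that $D(b_j)-|\wt b_j+\rho|^2/2\ell$ is invariant under $j\mapsto s+1-j$. This is clear for $i\neq0$. For $i=0$, we have $\wt b_j=\wt b_0+j\vartheta$ and $(\wt b_0+\rho,\vartheta)=\ell-s-1$, while $D(b_j)=D(b_0)+j$ by (B2). So the quantity in question equals $j(s+1-j)/\ell$ plus a constant.
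\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:X}]
Here $D$ is the energy function of \cite{HKOTT02}, normalized to vanish on the element of weight $\omega(\nn)$. As $\nn\in\cN_k$, every factor $B^{a,i}$ has level $\lceil i/t_a\rceil\leq k$. For such tensor products in nonexceptional types, (B1) and (B2) hold by \cite[Proposition 8.1 and Lemma 7.3]{ST12}; see also \cite[Section 3]{SS00} for (B1). By \cite{KSS02,Naoi12,OSS18}, we have $X^{(\infty)}(B,\mu)=M_{\mu,\nn}$ for all $\mu\in P^+$. Proposition \ref{prop:bos} now gives
\[
X^{(k)}(B,\lambda)=K_\lambda(\chi_\nn)=K^{(k)}_{\lambda,\nn}\qquad(\lambda\in P_k^+).
\]
For $\lambda=0$, this equals $M^{(k)}_{0,\nn}$ by Theorem \ref{thm:level}.
\end{proof}

\section{Conclusion}

Theorems \ref{thm:MN} and \ref{thm:level} hold in every affine type, and they describe the behavior of the fermionic sums under the finite and the affine Weyl group. Together with \cite{OSS18}, they complete the proof of both parts of \cite[Conjecture 3.10]{HKOTT02} in the nonexceptional types.

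We have not proved the $X=M$ conjecture in the exceptional types, where the KR-crystals are not known to exist in general. However, the level restriction is no longer a separate problem there. By Theorem \ref{thm:level} and Proposition \ref{prop:bos}, if $\nn\in\cN_k$, then any crystal that satisfies (B1), (B2) and $X^{(\infty)}(B,\mu)=M_{\mu,\nn}$ for all $\mu$ also satisfies $X^{(k)}(B,0)=M^{(k)}_{0,\nn}$.

\appendix

\section{Proof of Proposition \ref{prop:spinon}}\label{app:A}

Let $\beta=\sum_a\beta_at_a\alpha_a$ run through the positive multiples of a regular dominant element of $\Gamma$. Then all $h_a(\beta)$ and all $\beta_a$ tend to infinity, and $t_a$ divides $h_a(\beta)$ by \eqref{eq:datum}. For large $\beta$, we define $\widehat\nn\in\cN_k$ by
\[
\widehat n_{a,i}=n_{a,t_ak-i}\quad(i<t_ak),\qquad\widehat n_{a,t_ak}=\frac{h_a(\beta)}{t_a}-\sum_in_{a,i}.
\]
Equivalently, $v_{\widehat\nn}(x)=\beta-v_\nn(k-x)$ on $(0,k)$. We will compute the limit of a normalization of $\chi_{\widehat\nn}$ in two ways.

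To each $\widehat\mm\in\cN_\infty$ we attach the pair $(\mm,\mm')\in\mathcal S_k\times\cN_\infty$ determined by
\[
u_{\widehat\mm}(x)=\beta-u_\mm(k-x)\quad(0<x<k),\qquad u_{\widehat\mm}(k+x)=u_{\mm'}(x)\quad(x>0).
\]
In terms of entries,
\[
\widehat m_{a,t_ak-i}=m_{a,i}\quad(1\leq i<t_ak),\qquad\widehat m_{a,t_ak+i}=m'_{a,i},\qquad\widehat m_{a,t_ak}=\beta_a-\sum_i(m_{a,i}+m'_{a,i}).
\]
This map is injective, and its image consists of the pairs for which the last expression is nonnegative for all $a$. So any given pair is in the image for large $\beta$, and its entries $\widehat m_{a,t_ak}$ tend to infinity.

Put $E=\frac12\int(|v_{\widehat\nn}|^2-|v_\nn|^2)$ and $\zeta=\alpha(\mm)-\omega(\nn)$. By \eqref{eq:int},
\begin{equation}\label{eq:split}
E+Q(\widehat\mm,\widehat\nn)=Q(\mm,\nn)+Q(\mm',\zz),\qquad\omega(\widehat\nn)-\alpha(\widehat\mm)=\zeta-\alpha(\mm').
\end{equation}
The right hand sides do not depend on $\beta$. By \eqref{eq:fin}, only a fixed finite set of pairs matters modulo a given power of $q$, so the limits below may be taken term by term.

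Firstly, $(q)_{\widehat\mm}$ tends to $\varphi\,(q)'_\mm(q)_{\mm'}$. By \eqref{eq:split}, $q^ER_{\widehat\nn}$ tends to $\Theta^{(k)}_\nn R_\zz$. Multiplying by $\Xi$ and using Lemma \ref{lem:char}, we get
\begin{equation}\label{eq:lim1}
q^E\chi_{\widehat\nn}\longrightarrow\Theta^{(k)}_\nn.
\end{equation}

Secondly, we use the definition of $\chi_{\widehat\nn}$ as a sum over admissible $\widehat\mm$. The path $\widehat\pi(x)=\int_0^x(v_{\widehat\nn}-u_{\widehat\mm})$ satisfies
\[
\widehat\pi(k-x)=\zeta+\int_0^x(v_\nn-u_\mm)\quad(0\leq x\leq k),\qquad\widehat\pi(k+x)=\zeta-\int_0^xu_{\mm'}\quad(x\geq0).
\]
By \eqref{eq:path}, the vacancy numbers of $\widehat\mm$ are therefore
\[
\widehat p_{a,t_ak-i}=p_{a,i},\qquad\widehat p_{a,t_ak}=h_a(\zeta),\qquad\widehat p_{a,t_ak+i}=p'_{a,i}.
\]
Here the $p_{a,i}$ are the vacancy numbers of $\mm$ for the pair $\nn|[\zeta]$, with $p_{a,t_ak}=0$, and the $p'_{a,i}$ are those of $\mm'$ for the pair $\zz|[\zeta]$. Thus $\widehat\mm$ is admissible if and only if $\zeta\in P^+$ and all $p_{a,i}$ and $p'_{a,i}$ are nonnegative.

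These conditions force $\mm\in\cN_k$. Indeed, the path $\pi(x)=\widehat\pi(k-x)$ is dominant by Lemma \ref{lem:dom}, and $\pi(k)=0$. So $u_\mm-v_\nn$ is dominant just below $k$. The value of $u_\mm$ there, which is $\sum_at_am_{a,t_ak}\alpha_a$, is then dominant as well. A dominant weight has nonnegative coordinates in the simple roots, so $m_{a,t_ak}\geq0$.

Finally, the product of the $q$-binomial coefficients of $\widehat\mm$ at the pairs $(a,t_ak)$ tends to $1/(q)_\zeta$, while those of $\mm$ at these pairs equal $1$. Grouping the terms by $\zeta$ and using \eqref{eq:split}, we obtain
\[
q^E\chi_{\widehat\nn}\longrightarrow\sum_{\zeta\in P^+}\frac{M^{(k)}_{0,\nn|[\zeta]}}{(q)_\zeta}\sum_{\lambda\in P^+}M_{\lambda,\zz|[\zeta]}\ch V(\lambda).
\]
The inner sum is $\Pi_\zeta$. The proposition follows from \eqref{eq:lim1} and \eqref{eq:form}. \qed

\section{Proof of Proposition \ref{prop:cauchy}}\label{app:B}

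We fix $\nn\in\cN_\infty$ and let $k\to\infty$ in Proposition \ref{prop:spinon}.

Fix a bound $T$, and suppose that $\mm\in\mathcal S_k$ has $Q(\mm,\nn)\leq T$. By \eqref{eq:int}, $\int|u_\mm|^2$ is bounded independently of $k$. So $u_\mm$ vanishes outside a set whose measure is bounded independently of $k$. Each coordinate of $u_\mm$ is nonincreasing on $[0,k)$, so it is positive on an initial segment and negative on a final segment, both of bounded length. For large $k$, we therefore have
\[
u_\mm(x)=u_{\mm'}(x)-u_{\mm''}(k-x)\qquad(0<x<k),
\]
with unique $\mm',\mm''\in\cN_\infty$ of bounded height. The support of the second term is then disjoint from the supports of $u_{\mm'}$ and $v_\nn$. Hence
\[
Q(\mm,\nn)=Q(\mm',\nn)+Q(\mm'',\zz),\qquad\alpha(\mm)=\alpha(\mm')-\alpha(\mm''),\qquad(q)'_\mm=(q)_{\mm'}(q)_{\mm''}.
\]
Conversely, each of the finitely many pairs with $Q(\mm',\nn)+Q(\mm'',\zz)\leq T$ arises in this way for large $k$. By \eqref{eq:theta} and Lemma \ref{lem:char}, it follows that
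\[
\Theta^{(k)}_\nn\longrightarrow\frac{R_\nn^*R_\zz}{\varphi}=\frac{\chi_\nn^*}{\Omega}.
\]

On the other side, $M^{(k)}_{0,\nn|[\zeta]}$ is a partial sum of $M_{0,\nn|[\zeta]}$. By \eqref{eq:fin}, the two agree modulo a given power of $q$, for all $\zeta$ at once, when $k$ is large. Thus
\[
\frac{f^*}{\Omega}=\sum_{\zeta\in P^+}\langle f,\chi_{[\zeta]}\rangle_\infty\,\frac{\Pi_\zeta}{(q)_\zeta}
\]
holds for $f=\chi_\nn$, and by linearity for all $f\in\mathcal V$. For $f=\ch V(\lambda^*)$, we have $f^*=\ch V(\lambda)$ and $\langle f,\chi_{[\zeta]}\rangle_\infty=\Pi_{\zeta\lambda}$. \qed

\end{document}
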